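\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{times,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\bull}{\bullet}
\newcommand{\br}[2]{(\!(#1,#2)\!)}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\hD}{\widehat{\mathsf{D}}}
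\newcommand{\hM}{\widehat{M}}
\renewcommand{\S}{\mathsf{S}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\ii}{\mathsf{i}}

\title{A short proof of Getzler's theorem on coupling covariant field
  theories to world-line gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Getzler's theorem that one-dimensional AKSZ
  field theories are gauge equivalent to theories minimally coupled to
  gravity. The curved Maurer--Cartan equation forces the minimal
  coupling, so the transformed action need only be calculated where
  the diffeomorphism ghost vanishes. One argument covers all twists,
  including the particle and the spinning particle, and allows the
  symplectic form to be non-exact.
\end{abstract}

\maketitle

\section{Introduction}

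Batalin and Vilkovisky encode a classical gauge theory by an action
satisfying $\tint(S,S)=0$, taken up to canonical transformations. On a
world-line, the construction of Alexandrov et al.\ \cite{AKSZ}
produces such an action from a symplectic graded supermanifold and an
odd function $W$ with $\{W,W\}=0$. Getzler \cite{G} found an explicit
canonical transformation between actions of this type and the usual
actions of the particle and the spinning particle.

His result concerns covariant field theories, which are Lagrangian
densities, depending on a parameter $u$, that solve the curved
Maurer--Cartan equation
\begin{equation}
  \label{MC}
  (d+u\iota)\S_u + \half\br{\S_u}{\S_u} = -u\D .
\end{equation}
Here $\D$ generates time translation; the notation is recalled in
Sections 2 and 3. A primitive of a symplectic form determines a
solution $\S_u=\S_0+u\S_1$. Let $\X_u$ be the solution for a pair of
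ghosts $(b,c)$. The main theorem \cite[Theorem~6.1]{G} is the gauge
equivalence
\begin{equation}
  \label{main}
  (\S_u+\X_u)\bull\log(b^+)c^+c\bull c\S_1
  = \S_0 + c(\D+b^+\p b+c^+\p c) + c\,\iota\S_0 + uc^+ .
\end{equation}

The idea of our proof may be seen in the case of a particle in flat
space. Put $e=b^+$ and $e^+=-b$. A twisted form of \eqref{main}
carries the AKSZ action
\begin{equation*}
  \tint \bigl( p\p x - \half ep^2 + c(px^+-\p e^+) + u(x^+p^++ec^+)
  \bigr)
\end{equation*}
to the minimally coupled action
\begin{equation*}
  \tint \bigl( p\p x - \half ep^2 + c(x^+\p x+p^+\p p-e\p e^++c^+\p c)
  + uc^+ \bigr) .
\end{equation*}
The term proportional to $c$ does not have to be calculated. The
antibracket with $c^+$ is $-\p/\p c$, so for a solution of the form
$\T_0+uc^+$, the coefficient of $u$ in \eqref{MC} is a differential
equation for $\T_0$ in the odd variable $c$. It determines $\T_0$ from
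its value at $c=0$. Since gauge transformations preserve \eqref{MC},
we need only check that the coefficient of $u$ becomes $c^+$, which
involves no derivatives of the fields, and find the value at $c=0$.

The proof in \cite{G}, the only one known to us, calculates the entire
gauge flow. It uses the fact that $\S_u$ solves \eqref{MC} and two
further identities in the variational calculus \cite[Theorem~4.5,
(6.2), (6.3)]{G}, all three resting on long calculations that are not
written out. The spinning particle then takes another series of gauge
calculations. In Sections 4 and 5, we derive \eqref{MC} and its global
version from Cartan's formula. In Section~6, we prove \eqref{main}: a
one-line congruence replaces the first of the two identities, and the
second is not needed. The proof allows an arbitrary twist $W$, and in
Section~7 the spinning particle is obtained by substituting a
particular $W$.

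The framework, the theories and the gauge transformations are
Getzler's, and our tools have precedents. Lemma~\ref{deRham} is
Lichnerowicz's identification of the Poisson and de~Rham complexes
\cite{L}; for the Legendre transform in this setting, see Khudaverdian
and Voronov \cite{KV}. Section~4 uses a jet version of the equivariant
calculus on loop space of Witten and Atiyah
\cite{A}. Lemma~\ref{forced} is a converse, for densities, to the
familiar fact that in a generally covariant theory the total
derivative is the commutator of the BRST differential with $\p/\p c$
\cite{BBH}. Analogues of \eqref{MC} in higher dimensions are studied
in \cite{BCQZ,CSformal}, and Cattaneo, Schiavina and Selliah
\cite{CSS} obtain a related equivalence for three-dimensional gravity
by direct calculation.

\section{Gauge transformations in a curved Lie superalgebra}

A ($1$-shifted) curved Lie superalgebra has an odd Lie bracket, an odd
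derivation $d$ and an odd curvature element $R$, all of ghost number
$1$, with $dR=0$ and $d^2=\ad(R)$. For an even element $x$ of ghost
number $0$, put
\begin{equation*}
  F(x) = R + dx + \half(x,x) , \qquad d_x = d+\ad(x) .
\end{equation*}
The Leibniz and Jacobi identities give $d_x^2=\ad(F(x))$. The
Maurer--Cartan equation is $F(x)=0$.

Let $y$ be odd of ghost number $-1$, and suppose that $-\ad(y)$
generates a one-parameter group $\Phi^y_\tau$. In our applications,
either $\ad(y)$ is locally nilpotent or $\Phi^y_\tau$ is an explicit
substitution. The gauge transform $x\bull y$ is the value at $\tau=1$
of the solution of
\begin{equation*}
  \dot x_\tau = d_{x_\tau}y = dy-\ad(y)x_\tau , \qquad x_0=x .
\end{equation*}
Variation of constants gives
\begin{equation}
  \label{gauge}
  x\bull y = \Phi^y_1x + \int_0^1\Phi^y_\tau(dy)\,d\tau
  = x + \int_0^1\Phi^y_\tau(d_xy)\,d\tau .
\end{equation}
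The derivative of $F(x_\tau)$ is $d_{x_\tau}^2y=-\ad(y)F(x_\tau)$, and
hence
\begin{equation}
  \label{invariance}
  F(x\bull y) = \Phi^y_1F(x) .
\end{equation}

\section{Formal variational calculus and covariant field theories}

Let $M$ be a graded supermanifold with coordinates $\xi^a$. We write
$|f|$ for the parity of $f$, and $|a|$ for $|\xi^a|$. The antifield
$\xi^+_a$ has parity $|a|+1$ and ghost number $-1-\gh(\xi^a)$. Let
$\A=\A(M)$ be the algebra of differential polynomials in the fields
and antifields with coefficients in $\CO(M)$, and let $\p$ be the
total derivative. All partial derivatives act from the left. Those
with respect to $\p^k\xi^a$ and $\p^k\xi^+_a$ are written $\p_{k,a}$
and $\p^a_k$, and $k$ is omitted when it is zero. A derivation
commuting with $\p$ is called an evolutionary vector field; it is the
prolongation $\pr$ of its values on $\xi^a$ and $\xi^+_a$.

Adjoin an odd constant $\eps$ of ghost number $-1$. The Soloviev
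antibracket on $\A[\eps]$ is
\begin{equation*}
  \br fg = \sum_{a,k,\ell} (-1)^{(|f|+1)|a|} \bigl( \p^\ell(\p_{k,a}f)
  \, \p^k(\p^a_\ell g) + (-1)^{|f|} \p^\ell(\p^a_kf) \,
  \p^k(\p_{\ell,a}g) \bigr) .
\end{equation*}
It is an odd Lie bracket, independent of the coordinates, and
$\br{\p f}{g}=\br{f}{\p g}=\p\br fg$ \cite{Soloviev,Darboux}. These
facts are needed to state \eqref{main}, and they are the only results
of the variational calculus that we quote.

Call $f$ \emph{ultralocal} if it contains no derivatives of the fields
or antifields. In this case, $\ad(f)$ is an evolutionary vector field:
\begin{equation}
  \label{ad}
  \ad(f) =
  \begin{cases}
    \pr\bigl( (-1)^{|a|} ( \p_af\,\p^a + \p^af\,\p_a ) \bigr) , &
    \text{$f$ even,} \\
    \pr\bigl( \p_af\,\p^a - \p^af\,\p_a \bigr) , & \text{$f$ odd.}
  \end{cases}
\end{equation}
The antibracket of two expressions without antifields is zero.

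Let $N=\pr(\xi^+_a\p^a)$ be the operator counting antifields, and put
\begin{equation*}
  d = \p\circ\frac{\p}{\p\eps} , \qquad \iota = \eps(N-1) , \qquad
  \D = \xi^+_a\p\xi^a .
\end{equation*}
The antibracket is linear over $\p$ and lowers the number of
antifields by one, so $d$ and $\iota$ are derivations of it. Both have
square zero and annihilate $\D$, and
$d\iota+\iota d=\p(N-1)=\ad(\D)$. Thus, if $u$ is an even variable of
ghost number $2$, then $\A[\eps][[u]]$ is a curved Lie superalgebra
with derivation $d+u\iota$ and curvature $u\D$. We have
\begin{multline}
  \label{components}
  F(\T_0+u\T_1) = d\T_0+\half\br{\T_0}{\T_0} \\
  + u\bigl( \D + d\T_1 + \iota\T_0 + \br{\T_1}{\T_0} \bigr)
  + u^2\bigl( \iota\T_1 + \half\br{\T_1}{\T_1} \bigr) .
\end{multline}

Let $\B$ be the quotient of $\A[\eps]$ by the locally constant
multiples of $\eps$.
\begin{definition}[\cite{G}]
  Covariant field theories are the solutions of $F(\S_u)=0$ in
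  $\B[[u]]$.
\end{definition}

We calculate in $\A[\eps]$, which unlike $\B$ is an algebra, and our
identities descend to $\B$. Setting $\eps=0$ and discarding total
derivatives gives the further projection $\tint$ to the space of
functionals $\F=\A/\p\A$.

\section{The theory of a symplectic form: local case}

We regard differential forms on $M$ as polynomials over $\CO(M)$ in
the variables $\theta^a=d\xi^a$, of parity $|a|+1$. To distinguish the
de~Rham differential from the operator $d$ of Section~3, we denote it
by $\g$. Let $\om=\half\theta^a\om_{ab}\theta^b$ be an even symplectic
form of ghost number $0$, and define $\pi^{ab}$ by
$(-1)^{|a|}\pi^{ab}\om_{bc}=\delta^a_c$. The substitution
\begin{equation*}
  \xi^+_a = \frac{\p\om}{\p\theta^a} = \om_{ab}\theta^b , \qquad
  \theta^a = (-1)^{|a|}\pi^{ab}\xi^+_b
\end{equation*}
identifies differential forms with the ultralocal elements of $\A$. It
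is independent of the coordinates, since $\xi^+_a$ transforms like
$\p/\p\theta^a$.

Extend $\g$ to an odd evolutionary vector field, and define a second
one, $\ii$:
\begin{equation*}
  \g\xi^a=\theta^a , \quad \g\theta^a=0 , \qquad
  \ii\xi^a=0 , \quad \ii\theta^a=\p\xi^a .
\end{equation*}
Cartan's formula $\g\ii+\ii\g=\p$ holds on the generators, and hence
on $\A$. Put $G=\half\xi^+_a\pi^{ab}\xi^+_b$. Then
\begin{equation*}
  G = -\half\theta^a\xi^+_a = -\om , \qquad \D = \ii\om .
\end{equation*}

\begin{lemma}
  \label{deRham}
  We have $\ad(G)=\g$.
\end{lemma}
\begin{proof}
  The function $G=\om-\theta^a\xi^+_a$ is a Legendre transform: the
  right-hand side is stationary in $\theta$ when
  $\xi^+_a=\p\om/\p\theta^a$. We may therefore differentiate it with
  $\theta$ held fixed, and \eqref{ad} gives
  \begin{equation*}
    \br{G}{\xi^a} = \theta^a = \g\xi^a , \qquad
    \br{G}{\xi^+_a} = (-1)^{|a|} (\p\om/\p\xi^a)_\theta .
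  \end{equation*}
  Applying $\p/\p\theta^a$ to the equation $\g\om=0$ shows that the
  last expression equals $\g\xi^+_a$.
\end{proof}

Suppose that $\om=\g\nu$, where $\nu=\theta^a\nu_a$ is an odd one-form
of ghost number $0$. In this notation, Getzler's theory
$\S_u=\S_0+u\S_1$ is given by
\begin{equation*}
  \S_0 = \ii\nu = (\p\xi^a)\nu_a , \qquad \S_1 = G+\nu\eps ,
\end{equation*}
and so is independent of the coordinates. Let $Z=Z^a\p_a$ be the
Liouville vector field, defined by $\nu=Z\hook\om=Z^a\xi^+_a$. Since
contraction with $Z$ has square zero,
\begin{equation}
  \label{Liouville}
  Z^a\nu_a = Z\hook\nu = 0 , \qquad
  \mathcal{L}_Z\nu = Z\hook\om+\g(Z\hook\nu) = \nu .
\end{equation}
By \eqref{ad}, $\br{\nu}{\xi^a}=-Z^a$, and hence
\begin{equation}
  \label{S1}
  \br{\S_1}{\xi^a} = \theta^a+\eps Z^a .
\end{equation}

\begin{theorem}[{\cite[Theorem~4.5]{G}}]
  \label{local}
  The equation $F(\S_u)=0$ holds in $\A[\eps][[u]]$.
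\end{theorem}
\begin{proof}
  The constant term of \eqref{components} vanishes, as $\S_0$ contains
  neither antifields nor $\eps$. By \eqref{S1} and \eqref{Liouville},
  $\br{\S_1}{\S_0}=\g\ii\nu+\eps\,\ii\mathcal{L}_Z\nu
  =\g\ii\nu+\eps\S_0$. The coefficient of $u$ is therefore
  \begin{equation*}
    \ii\g\nu - \p\nu - \eps\S_0 + \g\ii\nu + \eps\S_0 = 0 .
  \end{equation*}
  The coefficient of $u^2$ is $\eps G+\half\g G+(\g\nu)\eps$, which
  vanishes because $G=-\g\nu$.
\end{proof}

We normalize the Poisson bracket on $\CO(M)$ by the coordinate formula
of \cite{G}:
\begin{equation*}
  \{f,h\} = (-1)^{(|f|+|a|)|b|}\pi^{ab}\,\p_af\,\p_bh
  = (-1)^{|f|+1}\br{\g f}{h} .
\end{equation*}
Let $W\in\CO(M)$ be odd of ghost number $1$, with $\{W,W\}=0$. The
operator $\ad(W)$ lowers the number of antifields, so it is locally
nilpotent. After inverting $u$, we have
$d_{\S_u}(u^{-1}W)=W\eps+\br{\S_1}{W}$, and the antibracket of this
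element with $W$ is $\{W,W\}=0$. By \eqref{gauge} and
\eqref{invariance}, the \emph{twist}
\begin{equation}
  \label{twist}
  \S_u\bull u^{-1}W = \S_u + W\eps + \br{\S_1}{W}
\end{equation}
is again a zero of $F$. At $u=\eps=0$, it equals $\ii\nu+\g W$. This
is the AKSZ Lagrangian, that is, the coefficient of $dt$ in the
pullback of $\nu+W$ by the superfields $\xi^a+dt\,\theta^a$.

\section{The theory of a symplectic form: global case}

This section is needed only when $\om$ is not exact. Let
$\{U_\alpha\}$ be a cover of $M$, with primitives $\nu_\alpha$ of
$\om$ on $U_\alpha$, and even functions $\mu_{\alpha\beta}$ of ghost
number $0$ on $U_\alpha\cap U_\beta$ such that
$\g\mu_{\alpha\beta}=\nu_\beta-\nu_\alpha$.

Let $(\Om_k,\delta)$ be the algebra of polynomial differential forms
on the simplex $t_0+\dots+t_k=1$. An element of the Thom--Whitney
totalization \cite{Sullivan} of $\A[\eps]$ is a family of elements of
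\begin{equation*}
  \Om_k\otimes\A(U_{\alpha_0}\cap\dots\cap U_{\alpha_k})[\eps]
\end{equation*}
compatible with the face and degeneracy maps, and likewise for
$\B$. All of our operations extend to such families, with the $dt_i$
treated as odd constants, and the derivation $d+u\iota$ is replaced by
$\delta+d+u\iota$. A global covariant field theory is a zero of $F$ in
the totalization of $\B[[u]]$.

The Whitney forms
\begin{equation*}
  \bar\nu = \sum_i t_i\,\nu_{\alpha_i} , \qquad
  \bar\mu = \frac12\sum_{i,j} (t_i\,dt_j-t_j\,dt_i) \,
  \mu_{\alpha_i\alpha_j}
\end{equation*}
are compatible families. Since $\sum t_i=1$ and $\sum dt_i=0$, they
satisfy
\begin{equation}
  \label{descent}
  \g\bar\nu=\om , \qquad \delta\bar\nu+\g\bar\mu=0 .
\end{equation}
Put $\SS_0=\ii\bar\nu+\bar\mu\eps$, $\SS_1=G+\bar\nu\eps$ and
$\SS_u=\SS_0+u\SS_1$.

\begin{theorem}[{\cite[Theorem~5.2]{G}}]
  \label{global}
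  We have $F(\SS_u)=(\delta\bar\mu)\eps$, and $\delta\bar\mu$ is
  locally constant on $M$. In particular, $\SS_u$ is a global
  covariant field theory.
\end{theorem}
\begin{proof}
  Theorem~\ref{local} applies to $\bar\nu$ at each point of the
  simplex, so only the terms involving $\delta$ or $\bar\mu$
  survive. As $d(\bar\mu\eps)=-\p\bar\mu=-\ii\g\bar\mu$, their sum is
  \begin{equation*}
    -\ii(\delta\bar\nu+\g\bar\mu) + u(\delta\bar\nu+\g\bar\mu)\eps
    + (\delta\bar\mu)\eps .
  \end{equation*}
  Now use \eqref{descent}, which also gives
  $\g\delta\bar\mu=\delta^2\bar\nu=0$.
\end{proof}

Formula \eqref{twist} holds for $\SS_u$ as well, since $\delta W=0$
and $\SS_0$ contains no antifields.

\section{The particle: coupling to gravity}

Let $\hM=M\times T^*\R[1]$, where the second factor has odd
coordinates $b$ and $c$, of ghost numbers $-1$ and $1$, and carries
the one-form $-c\,db$. The theory associated to $\hM$ is $\S_u+\X_u$,
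and the curvature is $u\hD$, where
\begin{equation*}
  \X_u = \X_0+u\X_1 = c\p b + u(b^+c^++c^+c\eps) , \qquad
  \hD = \D+b^+\p b+c^+\p c .
\end{equation*}
The graviton is $e=b^+$. We take $e>0$, allow smooth functions of $e$
as coefficients, and put
\begin{equation*}
  y = \log(e)\,c^+c , \qquad z = c\S_1 .
\end{equation*}
The notation $f|_{c=0}$ means that $c$ is set to zero while its
derivatives $\p c,\p^2c,\dots$ are retained.

The case $W=0$ of the following theorem is \eqref{main}.

\begin{theorem}
  \label{coupling}
  Let $W\in\CO(\hM)$ be odd of ghost number $1$, with
  $\{W,W\}=0$. Then
  \begin{equation}
    \label{coupled}
    (\S_u+\X_u)\bull u^{-1}W\bull y\bull z = L + c(\hD+\iota L) + uc^+ ,
  \end{equation}
  where
  \begin{equation}
    \label{L}
    L = \S_0 + \Bigl( W\eps + \br{\S_1}{W} - e\,\frac{\p W}{\p c}
    - e^{-1}(c^+-\S_1)\frac{\p W}{\p b} \Bigr)\Big|_{c=0} .
  \end{equation}
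  The same holds with the global theory $\SS_u$ in place of $\S_u$.
\end{theorem}

Taking $W=cV$ gives $L=\S_0-eV$, and $\iota(eV)=0$. This proves
\cite[Corollary~6.2]{G}:

\begin{corollary}
  If $V\in\CO(M)$ is even of ghost number $0$, then
  \begin{equation*}
    (\S_u+\X_u)\bull u^{-1}cV\bull y\bull z
    = \S_0 - eV + c(\hD+\iota\S_0) + uc^+ .
  \end{equation*}
\end{corollary}

The particle in a metric $g$ and electromagnetic potential $A$ is the
case $\nu=(p_\mu+A_\mu)dx^\mu$, $V=\half g^{\mu\nu}p_\mu p_\nu$.

\begin{remark}
  \label{canonical}
  The projection to $\F[[u]]$ annihilates the image of $d+u\iota$. By
  \eqref{gauge}, the two gauge transformations thus act on functionals
  by the canonical transformation $\Phi^{cG}_1\Phi^y_1$.
\end{remark}

We turn to the proof of Theorem~\ref{coupling}, beginning with the
observation that covariance forces minimal coupling.

\begin{lemma}
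  \label{forced}
  Let $\T_0\in\A(\hM)[\eps]$ be even of ghost number $0$, and put
  $L=\T_0|_{c=0}$. If the coefficient of $u$ in $F(\T_0+uc^+)$
  vanishes, then $\T_0=L+c(\hD+\iota L)$.
\end{lemma}
\begin{proof}
  Since $\ad(c^+)=-\p/\p c$, the hypothesis reads
  $\p\T_0/\p c=\hD+\iota\T_0$, by \eqref{components}. As $c$ is odd,
  $\T_0=L+c\,\p\T_0/\p c$ and $c\,\iota\T_0=c\,\iota L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coupling}]
  By \eqref{twist} and \eqref{gauge}, the left-hand side of
  \eqref{coupled} is affine in $u$, and equals
  \begin{equation*}
    \T_0+u\T_1 = (\S_u+\X_u)\bull y\bull z + \Phi^z_1\Phi^y_1K ,
    \qquad K = W\eps+\br{\S_1+\X_1}{W} .
  \end{equation*}
  It is a zero of $F$, by Theorem~\ref{local} and
  \eqref{invariance}. Write $\equiv$ for congruence modulo multiples
  of $c$. By Lemma~\ref{forced}, it suffices to show that $\T_1=c^+$
  and $\T_0\equiv L$.

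  \smallskip\noindent\emph{The two flows.} By \eqref{ad},
  $\Phi^y_\tau$ is the prolongation of the substitution
  \begin{equation*}
    c\mapsto (b^+)^\tau c , \qquad c^+\mapsto (b^+)^{-\tau}c^+ ,
    \qquad b\mapsto b+\tau(b^+)^{-1}c^+c ,
  \end{equation*}
  the other variables being fixed. It fixes
  $(d+u\iota)y=-uc^+c\eps$, so \eqref{gauge} gives
  \begin{equation*}
    x := (\S_u+\X_u)\bull y = \S_0 + c(e\p b+c^+\p c) + u(\S_1+c^+) .
  \end{equation*}
  The evolutionary vector field $\ad(z)$ acts on ultralocal elements
  by
  \begin{equation}
    \label{adz}
    \ad(z)f = c\br{\S_1}{f} + \S_1\frac{\p f}{\p c^+} .
  \end{equation}
  Its square annihilates those $f$ which do not involve $c^+$, and it
  sends $c^+$ to $\S_1$, so it is locally nilpotent. It annihilates
  $c$, so it preserves the multiples of $c$.

  \smallskip\noindent\emph{The coefficient of $u$.} The coefficient of
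  $u^2$ in Theorem~\ref{local} gives
  $c\br{\S_1}{\S_1}=-2c\,\iota\S_1=2\iota z$. Thus $\ad(z)$ acts by
  \begin{equation*}
    c^+ \longmapsto \S_1 \longmapsto 2\iota z \longmapsto 0 ,
  \end{equation*}
  and by the first formula of \eqref{gauge},
  \begin{equation*}
    \T_1 = \Phi^z_1(\S_1+c^+) + \iota z
    = (\S_1-2\iota z) + (c^+-\S_1+\iota z) + \iota z = c^+ .
  \end{equation*}

  \smallskip\noindent\emph{The value at $c=0$.} When $\ad(z)$ is
  applied to $\S_0=(\p\xi^a)\nu_a$, every term is a multiple of $c$
  except the one in which $\p$ falls on $c$. By \eqref{S1} and
  \eqref{Liouville},
  \begin{equation*}
    \ad(z)\S_0 \equiv (\p c)(\theta^a+\eps Z^a)\nu_a = (\p c)\nu
    \equiv \p(c\nu) = dz .
  \end{equation*}
  Hence $d_xz\equiv0$ at $u=0$, and the second formula of
  \eqref{gauge} gives $\T_0\equiv\S_0+\Phi^z_1\Phi^y_1K$. If $W=0$, we
  are done. In general, \eqref{ad} shows that
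  \begin{equation*}
    K \equiv W\eps + \br{\S_1}{W} - e\,\frac{\p W}{\p c}
    - c^+\frac{\p W}{\p b} .
  \end{equation*}
  On ultralocal elements modulo $c$, the map $\Phi^y_1$ is the
  substitution $c^+\mapsto e^{-1}c^+$, and by \eqref{adz}, $\Phi^z_1$
  is the substitution $c^+\mapsto c^+-\S_1$. Therefore
  $\T_0\equiv L$.

  \smallskip\noindent\emph{The global case.} Replace $\nu$ by
  $\bar\nu$. The value of $F$ is now $(\delta\bar\mu)\eps$, which is
  fixed by all three flows and is independent of $u$. As
  $\delta c^+=0$, Lemma~\ref{forced} still applies. We have
  $\delta y=0$, and the only new terms in $d_xz$ are $\delta z$ and
  $-\ad(z)(\bar\mu\eps)$. Both are multiples of $c$ independent of
  $u$, so they affect neither $\T_1$ nor $\T_0|_{c=0}$.
\end{proof}

\section{The spinning particle: coupling to supergravity}

Apply Theorem~\ref{coupling} with $M$ replaced by
$M\times T^*\Pi\R[1]$. The new factor has even coordinates $\beta$ and
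$\gamma$, of ghost numbers $-1$ and $1$, and carries the one-form
$\gamma\,d\beta$. It contributes the theory
\begin{equation*}
  \Xi_u = \gamma\p\beta+u\Xi_1 , \qquad
  \Xi_1 = \beta^+\gamma^++\gamma^+\gamma\eps .
\end{equation*}
Given an odd function $Q\in\CO(M)$ of ghost number $0$, take, as in
\cite{G} (see also \cite{CS,curved}),
\begin{equation*}
  W = \half c\{Q,Q\} + \gamma Q - b\gamma^2 .
\end{equation*}
In $\{W,W\}$, the two terms proportional to $\gamma^2\{Q,Q\}$ cancel,
and the remaining term $c\gamma\{\{Q,Q\},Q\}$ vanishes by the Jacobi
identity.

Since $\br{\Xi_1}{W}=(\gamma\eps-\beta^+)(Q-2b\gamma)$, formula
\eqref{L} becomes
\begin{align*}
  L &= \S_0 + \gamma\p\beta - \half e\{Q,Q\} - \beta^+Q
      + \gamma\br{\S_1}{Q} - 2b\beta^+\gamma + b\gamma^2\eps \\
    &\quad + e^{-1}(c^+-\S_1-\Xi_1)\gamma^2 ,
\end{align*}
and the theorem states that
\begin{multline*}
  (\S_u+\Xi_u+\X_u)\bull u^{-1}W\bull\log(e)c^+c\bull c(\S_1+\Xi_1) \\
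  = L + c(\D+\beta^+\p\beta+\gamma^+\p\gamma+b^+\p b+c^+\p c+\iota L)
  + uc^+ .
\end{multline*}
Introduce the gravitino $\chi=\beta^+$ and the antifields
$\chi^+=-\beta$ and $e^+=-b$, set $u=0$, and project to $\F$. By
Remark~\ref{canonical}, the AKSZ action of $W$ is carried by a
canonical transformation to
\begin{equation}
  \label{spinning}
  \begin{aligned}
    \tint \Bigl( \S_0 &- \half e\{Q,Q\} - \chi Q
    + c(\D-\chi\p\chi^++\gamma^+\p\gamma-e\p e^++c^+\p c) \\
    &- \gamma\bigl( \p\chi^+ + \xi^+_a\pi^{ab}\p_bQ + 2\chi e^+ \bigr)
    + e^{-1}\gamma^2\bigl( c^+ - \chi\gamma^+
    - \half\xi^+_a\pi^{ab}\xi^+_b \bigr) \Bigr) .
  \end{aligned}
\end{equation}
This is the Batalin--Vilkovisky action of the spinning particle. For
$\nu=p\,dx-\half\psi\,d\psi$ and $Q=-p\psi$, it agrees term by term
with the flat action \cite[(1.5)]{G}. A curved target with an
electromagnetic field is obtained by adding the potential to $\nu$ and
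taking for $Q$ the symbol of the Dirac operator \cite{curved}.

\begin{remark}
  Formula (7.2) in the arXiv version of \cite{G} lacks the term
  $-\gamma\p\chi^+$ of \eqref{spinning}, and has $\gamma\p\chi^+$ in
  place of $-\chi\gamma^+$; comparison with \cite[(1.5)]{G} shows that
  these are misprints. The lift to $\B[[u]]$ displayed just before it
  also omits $\gamma\p\beta$, and differs from ours in terms
  proportional to $\gamma^2\eps$, which do not contribute to the
  action.
\end{remark}

\end{document}
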